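\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tm}{T_{p_k}M}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{Lipschitz shadowing of a majority of points implies structural stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a diffeomorphism is structurally stable as soon as a fixed
proportion, greater than one half, of the points of every finite
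pseudotrajectory can be shadowed with Lipschitz accuracy. For $C^{1+\al}$
diffeomorphisms, we find the sharp relation between the accuracy and the
proportion of lost points under which this conclusion survives. In the same
class, Lipschitz shadowing of infinite pseudotrajectories outside sets of
arbitrarily small density is equivalent to $\Omega$-stability.
\end{abstract}

\section{Introduction}

Shadowing theory asks when an approximate trajectory (a pseudotrajectory) of
a dynamical system stays near an exact one; an account can be found in the
monograph \cite{PilBook}. For a structurally stable diffeomorphism, a
pseudotrajectory with errors of size $d$ is shadowed with accuracy $\LL d$.

Pilyugin and Tikhomirov \cite{PT} proved the converse: this Lipschitz
estimate forces structural stability. Later, Tikhomirov \cite{Tikh} showed
that for $C^2$ diffeomorphisms an accuracy $d^\theta$ with $\theta>1/2$ is
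enough. Osipov, Pilyugin, and Tikhomirov \cite{OPT} characterized
$\Omega$-stability by Lipschitz shadowing of periodic pseudotrajectories by
periodic trajectories.

All these results require the exact trajectory to be close to the
pseudotrajectory at every moment of time.

Another line of research, going back to Blank \cite{Blank}, deals with
shadowing on average or outside a small set of moments (see
\cite{FG,WOC}). Such properties have been related to hyperbolicity through
$C^1$-interiors, for instance by Sakai \cite{Sak}. We know of no earlier
result deducing stability from a property of this kind for a single
diffeomorphism.

Here we determine how many moments may be given up in the theorems of
\cite{PT} and \cite{Tikh}. Suppose that every finite $d$-pseudotrajectory is
shadowed with accuracy $\ep$ except at a proportion $\eta$ of its points.
For $\ep=\LL d$, any fixed $\eta<1/2$ implies structural stability. If the
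derivative is $\al$-H\"older, it suffices that $\eta$ stay below a constant
less than $1/2$, that $\ep\le d^\theta$ with $\theta>1/(1+\al)$, and that
$$
\eta\,\ep=o\bigl(d\log(1/d)\bigr).
$$
Examples show that each of the three restrictions is sharp.

We then consider infinite pseudotrajectories and control only the asymptotic
density of the lost moments, so that no estimate is assumed on any given
finite interval. We show that a $C^{1+\al}$ diffeomorphism is
$\Omega$-stable exactly when this density can be made arbitrarily small by
increasing $\LL$. In particular, such a diffeomorphism is Anosov if it
preserves volume and its average shadowing error is $O(d)$.

This is the harder result. One sees rather quickly that all invariant
measures are hyperbolic, but this does not imply uniform hyperbolicity
\cite{CLR}. We obtain uniformity by closing up long nonhyperbolic excursions
in the manner of Katok \cite{Katok}. Let us note that Pesin blocks charged
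by a whole family of measures, which appear implicitly in our proof, are
central to the work of Buzzi, Crovisier, and Sarig \cite{BCS}.

\section{Main results}

We begin with the definitions. Throughout, $M$ is a closed Riemannian
manifold of dimension $m$ with distance $\dist$, and $f$ is a $C^1$
diffeomorphism of $M$. We write $f\in C^{1+\al}$, $0<\al\le1$, if $Df$ is
$\al$-H\"older. The trajectories of points $p,y,\dots$ are denoted by
$p_k=f^k(p)$, $y_k=f^k(y),\dots$ Intervals of time consist of integers, and
$|I|$ is the number of elements of $I$.

A finite or infinite sequence $\{x_k\}$ is a $d$-{\em pseudotrajectory} if
$\dist(x_{k+1},f(x_k))<d$ for all consecutive indices. Given also a point
$y$ and $\ep>0$, we call an index $k$ {\em exceptional} if
$\dist(x_k,y_k)>\ep$.

We say that $f$ has property $\Sh(d,\ep,\eta)$ if for every finite
$d$-pseudotrajectory $x_0,\dots,x_{n-1}$ there is a point $y$ with at most
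$\eta n$ exceptional indices.

We say that $f$ has property $\Sh_\infty(d,\ep,\eta)$ if for every
$d$-pseudotrajectory $\{x_k,\,k\ge0\}$ there is a point $y$ for which the
set of exceptional indices has upper density at most $\eta$.

The Lipschitz shadowing property amounts to $\Sh(d,\LL d,0)$ for all small
$d$. Our results are as follows.

\begin{theorem}\label{thm1}
Conditions (1) and (2) below are equivalent:
\begin{itemize}
\item[(1)] there are $\LL>0$ and $\eta<1/2$ such that $\Sh(d,\LL d,\eta)$
holds for arbitrarily small $d$;
\item[(2)] $f$ is structurally stable.
\end{itemize}
If $f\in C^{1+\al}$, they are also equivalent to the following one:
\begin{itemize}
\item[(3)] there are $\eta_0<1/2$, $\theta>1/(1+\al)$, and a sequence of
triples $(d,\ep,\eta)$ with $d\to0$ along which $\Sh(d,\ep,\eta)$ holds and
\begin{equation}\label{three}
\eta\le\eta_0,\qquad \ep\le d^\theta,\qquad
\eta\,\ep=o\bigl(d\log(1/d)\bigr).
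\end{equation}
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm2}
For $f\in C^{1+\al}$, conditions (1) and (2) below are equivalent:
\begin{itemize}
\item[(1)] for every $\eta>0$ there is $\LL=\LL(\eta)$ such that
$\Sh_\infty(d,\LL d,\eta)$ holds for arbitrarily small $d$;
\item[(2)] $f$ is $\Omega$-stable.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm3}
There exist the following diffeomorphisms, none of which is structurally
stable:
\begin{itemize}
\item[(a)] a $C^\infty$ diffeomorphism of $S^2$ with $\Sh(d,\LL d,1/2)$ for
all small $d$;
\item[(b)] a $C^{1+\al}$ diffeomorphism of $S^1$ with
$\Sh(d,\LL d^{1/(1+\al)},0)$ for all small $d$;
\item[(c)] a nonhyperbolic automorphism of $\mathbb{T}^4$ with both
$\Sh(d,\ep,\eta)$ and $\Sh_\infty(d,\ep,\eta)$ whenever $d<1/2$, $\eta<1$,
and $\eta\,\ep\ge Cd\log(1/d)$, where $C$ is a constant.
\end{itemize}
\end{theorem}

\begin{remark}
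The proof of Theorem \ref{thm1} uses only pseudotrajectories with
$O(1+\ep/d)$ points. Thus the case $\eta=0$ contains the main theorems of
both \cite{PT} and \cite{Tikh}. Theorem \ref{thm3} shows that the three
restrictions (\ref{three}) are sharp, and that $\LL d$ cannot be replaced by
$\LL d\log(1/d)$ in Theorem \ref{thm2}. We leave open whether Theorem
\ref{thm2} holds with one fixed $\eta>0$, or for $f\in C^1$.
\end{remark}

\begin{corollary}\label{cor}
A diffeomorphism $f\in C^{1+\al}$ is $\Omega$-stable if and only if there is
$\LL$ such that, for all small $d$, every $d$-pseudotrajectory
$\{x_k,\,k\ge0\}$ admits a point $y$ with
$$
\limsup_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\dist(x_k,y_k)\le\LL d.
$$
If all points of $M$ are chain recurrent (for example, if $f$ preserves
volume), this property holds if and only if $f$ is Anosov.
\end{corollary}

\begin{proof}[Proof of the corollary]
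Recall that $f$ is $\Omega$-stable if and only if its chain recurrent set
$\mathcal{R}$ is hyperbolic \cite{Smale,FS,Palis}. So the second claim
follows from the first. By Chebyshev's inequality, the displayed estimate
gives $\Sh_\infty(d,\LL d/\eta,\eta)$ for every $\eta>0$, and Theorem
\ref{thm2} applies.

Conversely, let $\mathcal{R}$ be hyperbolic. Lipschitz shadowing holds in an
open neighborhood $V$ of $\mathcal{R}$ \cite{PilBook}. Cover $M\setminus V$
by finitely many open sets, none of which is visited twice by a
$d$-pseudotrajectory with small $d$. We see that such a pseudotrajectory
eventually stays in $V$, and so it is $\LL d$-shadowed from some moment on.
This also proves the implication $(2)\Rightarrow(1)$ of Theorem \ref{thm2}.
\end{proof}

We turn to Theorem \ref{thm1}. A structurally stable diffeomorphism has the
Lipschitz shadowing property \cite{PilBook}, hence (2) implies (1) and (3).
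For the converse implications we need some notation and a known criterion.

Fix $N\ge2$ that bounds $\|Df^{\pm1}\|$ and the Lipschitz constants of
$f^{\pm1}$. For a trajectory $\{p_k\}$, put $A_k=Df(p_k)$. For a sequence
$v=\{v_k\in\tm\}$, put
$$
\|v\|=\sup_k|v_k|,\qquad (Tv)_k=v_k-A_{k-1}v_{k-1},\qquad
(T^*v)_k=v_k-A_k^*v_{k+1},
$$
whenever these expressions make sense. The letter $C$ denotes positive
constants that may change from line to line.

\begin{proposition}[Ma\~n\'e \cite{Mane}, Pliss \cite{Pli}; see
\cite{PT}]\label{prop1}
Assume that, along every trajectory, the equation $Tv=w$ has a solution
bounded on $\Z$ for every bounded $w$. Then $f$ is structurally stable.
\end{proposition}

We use the dual form of this criterion, which also goes back to \cite{Mane}.

\begin{proposition}\label{prop2}
If $f$ is not structurally stable, then along some trajectory the equation
$T^*\xi=0$ has a nonzero solution bounded on $\Z$.
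\end{proposition}

\begin{proof}
Suppose that there is no such solution. Then $\|\xi\|\le C\|T^*\xi\|$ for
all finitely supported $\xi$ along all trajectories. Indeed, otherwise we
normalize a sequence of counterexamples by $|\xi_0|=\|\xi\|=1$ and pass to
a limit. Applying this estimate to $e^{-\kappa|k-j|}\xi_k$ with a small
$\kappa>0$, we get
$|\xi_j|\le C\max_ke^{-\kappa|k-j|}|(T^*\xi)_k|$. Hence
$\sum|\xi_j|\le C\sum|(T^*\xi)_k|$. For a bounded $w$, the functional
$T^*\xi\mapsto\sum\langle\xi_k,w_k\rangle$ is therefore bounded in the
$\ell^1$ norm. By the Hahn--Banach theorem it is represented by a bounded
sequence $v$, and $Tv=w$. By Proposition \ref{prop1}, $f$ is structurally
stable.
\end{proof}

The linear obstruction behind Theorem \ref{thm1} is the following one.

\begin{lemma}\label{lem1}
Let $f$ be not structurally stable, and let $\eta_0<1/2$. There is $C_0$
such that for every $B\ge1$ one can find a trajectory, an interval $I$ with
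$|I|\le C_0B$, and a sequence $w$ with $\|w\|\le1$ having this property: if
$v$ is defined on $I$ and $\|Tv-w\|\le1/2$, then $|v_k|>B$ for more than
$\eta_0|I|$ indices.
\end{lemma}

\begin{proof}
Take $\xi$ from Proposition \ref{prop2}, and put $a_k=|\xi_k|>0$ and
$w_k=\xi_k/a_k$. Choose an integer $q\ge2$ with $(q-1)/(2q+1)>\eta_0$, and
put $t=\lceil8qB\rceil$. Let $S$ be the supremum of $\sum_{k\in J}a_k$ over
the intervals $J$ with $|J|=t$, and fix such a $J$ whose sum exceeds $S/2$.
Let $J_-$ and $J_+$ be the intervals of $qt$ elements adjacent to $J$ on the
left and on the right, and let $I=J_-\cup J\cup J_+$. Then
$|I|=(2q+1)t\le9q(2q+1)B$.

If $i\in J_-$, $j\in J_+$, and $|v_i|,|v_j|\le B$, then
$$
B(a_i+a_j)\ge\langle\xi_j,v_j\rangle-\langle\xi_i,v_i\rangle
=\sum_{i<k\le j}\langle\xi_k,(Tv)_k\rangle
\ge\frac12\sum_{i<k\le j}a_k>\frac S4.
$$
Therefore, in at least one of the intervals $J_\pm$, every index with
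$|v_k|\le B$ satisfies $a_k>S/(8B)$. The sum of the $a_k$ over this interval
is at most $qS$, so it contains at most $8qB\le t$ such indices. Thus
$|v_k|>B$ for at least $(q-1)t>\eta_0|I|$ indices.
\end{proof}

To return to $f$, we use exponential coordinates as in \cite{PT}. The maps
$\exp_x^{\pm1}$ are $2$-Lipschitz on balls of a fixed small radius. The maps
$F_k=\exp_{p_{k+1}}^{-1}\circ f\circ\exp_{p_k}$ satisfy
$F_k(u)-A_ku=o(|u|)$ uniformly in $p$ and $k$, and this remainder is
$O(|u|^{1+\al})$ if $f\in C^{1+\al}$.

Let $H\ge1$ be a constant; if $f\in C^{1+\al}$, we allow $H$ to depend on
$d$ so that $d^\al H^{1+\al}\to0$. The above estimates give two facts, valid
as $d\to0$ uniformly over all trajectories and intervals.
\begin{itemize}
\item[(L1)] If $\|v\|\le H$ and $\|Tv\|\le1$, then
$x_k=\exp_{p_k}(dv_k/4)$ is a $d$-pseudotrajectory.
\item[(L2)] If, in addition, $\dist(x_k,y_k)\le Hd$ on an interval, then on
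this interval the vectors $u_k=(4/d)\exp_{p_k}^{-1}(y_k)$ satisfy
$$
|u_k-v_k|\le8\dist(x_k,y_k)/d,\qquad \|Tu\|=o(1).
$$
\end{itemize}
Note also that for every $d$-pseudotrajectory and every point $y$,
\begin{equation}\label{spread}
\dist(x_k,y_k)+2d\le N^{|k-j|}\bigl(\dist(x_j,y_j)+2d\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that $f$ is not structurally stable.

Assume (1). Apply Lemma \ref{lem1} with $\eta_0=\eta$ and $B=8\LL+1$, and
fix a solution of $Tv=w$ on $I$. For a small $d$ as in (1), let $y$ shadow
the pseudotrajectory given by (L1). Some index is not exceptional, so by
(\ref{spread}) we may use (L2) with a constant $H$. Then
$\|T(v-u)-w\|\le1/2$, while $|v_k-u_k|>B$ for at most $\eta|I|$ indices.
This contradicts Lemma \ref{lem1}.

Assume (3). We may suppose that $\theta<1$ and $\ep\ge d$. Apply Lemma
\ref{lem1} with $B=8\ep/d$. Following \cite{Tikh}, for an interval
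$J\subset I$ we consider the number
$$
Q(J)=\max_{\|w'\|\le1}\ \min\{\|v\|:\ Tv=w'\mbox{ on }J\}.
$$
It is zero if $|J|=1$, and after one index is added on the right it becomes
at most $NQ(J)+1$. Choose $\beta$ with $1-\theta<\beta<\al/(1+\al)$, and put
$H=2Nd^{-\beta}$. Then $d^\al H^{1+\al}\to0$.

If $Q(I)\le d^{-\beta}$, take $J=I$ and $w'=w$. Otherwise, take for $J$ the
shortest initial part of $I$ with $Q(J)>d^{-\beta}$, and for $w'$ a sequence
at which the maximum defining $Q(J)$ is attained. In both cases, $Tv=w'$ has
a solution on $J$ with $\|v\|\le H$. Let $y$ shadow the pseudotrajectory
given by (L1). The number $b$ of exceptional indices is less than $|J|$, and
$b\le\eta|I|=o(\log(1/d))$. By (\ref{spread}),
$$
\dist(x_k,y_k)\le3N^b\ep\le d^{\theta-o(1)}=o(d^{1-\beta}),\qquad k\in J.
$$
Thus (L2) applies, and $\|v-u\|=o(d^{-\beta})$.

In the first case, $v-u$ contradicts Lemma \ref{lem1} as before. In the
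second case, there is a sequence $e$ with $Te=Tu$ and
$\|e\|\le Q(J)\|Tu\|$. Then $T(v-u+e)=w'$ and $\|v-u+e\|=o(Q(J))$, contrary
to the choice of $w'$.
\end{proof}

\section{Infinite pseudotrajectories}

In this section we prove the implication $(1)\Rightarrow(2)$ of Theorem
\ref{thm2}. We assume its condition (1) and, without loss of generality,
that $\al\le1/2$. Let $\Lambda$ be the closure of the set of periodic
points. We rely on two known results.

\begin{proposition}[Katok \cite{Katok}]\label{prop3}
If $f\in C^{1+\al}$, then every ergodic measure without zero Lyapunov
exponents is supported in $\Lambda$.
\end{proposition}

\begin{proposition}[see \cite{Shub}, Chapter 8]\label{prop4}
If $\Lambda$ is hyperbolic, then it is a finite disjoint union of compact,
invariant, transitive, locally maximal sets $\Lambda_i$.
\end{proposition}

The theorem follows from the next three lemmas, since together they say that
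the chain recurrent set is hyperbolic.

\begin{lemma}\label{lem2}
No ergodic measure has a zero Lyapunov exponent. Consequently, all periodic
points are hyperbolic and all invariant measures are supported in $\Lambda$.
\end{lemma}

\begin{lemma}\label{lem3}
The set $\Lambda$ is hyperbolic.
\end{lemma}

\begin{lemma}\label{lem4}
Every chain recurrent point belongs to $\Lambda$.
\end{lemma}

We first linearize the hypothesis. Call $\{v_k\in\tm,\,k\in[a,b]\}$ a
{\em test sequence} if $v_a=v_b=0$ and $\|Tv\|\le1$. Put
$K(\eta)=8\LL(\eta)+1$.

\begin{lemma}\label{lem5}
Let $n\ge1$, and let $\{v_k\in\tm,\,k\ge0\}$ be a test sequence on each
block $[jn,(j+1)n]$. Then the set $Z=\{k:|v_k|\ge K(\eta)\}$ has lower
density at most $3\eta$.
\end{lemma}

\begin{proof}
Join the blocks into consecutive groups of $q$ blocks, and let
$I=[iqn,(i+1)qn)$ be one group. Multiply $v$ on each block by an independent
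random sign, and call the result $v'$.

The solutions of $Th=0$ form an $m$-dimensional space. As $h$ runs through
it, the signs of the numbers $\langle h_k,v_k\rangle$, $k\in I$, form at
most $(2qn+1)^m$ patterns. For a fixed pattern, the number of
$k\in Z\cap I$ with $\langle h_k,v'_k\rangle\le0$ is a sum of $q$
independent variables with values in $[0,n]$, and its mean is at least
$|Z\cap I|/2$. By Hoeffding's inequality, it is less than
\begin{equation}\label{count}
\tfrac12|Z\cap I|-\tfrac12\eta|I|
\end{equation}
with probability at most $e^{-\eta^2q/2}$. Fix $q$ with
$(2qn+1)^me^{-\eta^2q/2}<1$. In each group we can then choose the signs so
that, for every solution $h$, the number of $k\in I$ with
$|v'_k-h_k|\ge K(\eta)$ is at least (\ref{count}).

The sequence $v'$ is bounded and $\|Tv'\|\le1$. For a small $d$ with
$\Sh_\infty(d,\LL d,\eta)$, let $y$ shadow the pseudotrajectory obtained
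from $v'$ by (L1). If a group contains a nonexceptional index, then by
(\ref{spread}) we may use (L2) on it, with $H$ independent of the group and
of $d$. So $\|u-h\|<1$ on this group for some solution $h$, and
$|v'_k-h_k|<K(\eta)$ at its nonexceptional indices. Hence in every group the
number of exceptional indices is at least (\ref{count}). Since their upper
density is at most $\eta$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2}]
Let an ergodic measure $\mu$ have a zero exponent, and put $K=K(1/10)$. For
$\kappa>0$, let $E$ be the set of points $p$ for which $Th=0$ has a solution
with $e^{-\kappa n}\le|h_k|\le e^{\kappa n}$, $0\le k\le n$. By the
Oseledets theorem, $\mu(E)>3/4$ for large $n$. For $p\in E$, put
$$
S_k=\sum_{0<j\le k}|h_j|^{-1},\qquad S'_k=\sum_{k<j\le n}|h_j|^{-1},\qquad
v_k=\min(S_k,S'_k)\,h_k.
$$
This is a test sequence on $[0,n]$. If $1<k<n$ and $|v_k|<K$, then
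$S_k\ge(1+1/K)S_{k-1}$ or $S'_{k-1}\ge(1+1/K)S'_k$. The ratios $S_n/S_1$ and
$S'_0/S'_{n-1}$ are at most $ne^{2\kappa n}$, so there are at most
$4K(2\kappa n+\log n)$ such indices. For small $\kappa$ and large $n$, we
get $|v_k|\ge K$ for at least $n/2$ indices.

By the Birkhoff theorem, some trajectory of $f^n$ visits $E$ with frequency
at least $3/4$. Use the above test sequences on the corresponding blocks and
zero on the other ones. Lemma \ref{lem5} gives $3/8\le3/10$, which is false.
The claim about supports follows from Proposition \ref{prop3} and the
ergodic decomposition.
\end{proof}

For Lemma \ref{lem3} we need to measure the hyperbolicity of a periodic
point $p$. Let $P_k$ be the projection of $\tm$ onto the stable subspace
along the unstable one, let $\Phi(k,j)=Df^{k-j}(p_j)$, and set
$$
G(k,j)=\begin{cases}\Phi(k,j)P_j,&j\le k,\\
-\Phi(k,j)(\Id-P_j),&j>k,\end{cases}
\qquad
\gamma_k=\Bigl(1+\sum_j\|G(k,j)\|^2\Bigr)^{1/2}.
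$$
Norms of the Green function $G$ are Hilbert--Schmidt norms. For bounded $w$,
the sequence $(Gw)_k=\sum_jG(k,j)w_j$ solves $Tv=w$. Since
$G(k,j)=A_{k-1}G(k-1,j)+\delta_{kj}\Id$, we have
\begin{equation}\label{slow}
\gamma_{k\pm1}\le\Gamma\gamma_k,\qquad\Gamma=N(1+\sqrt m).
\end{equation}

A classical argument from the theory of dichotomies gives
\begin{equation}\label{green}
\|G(k,j)\|\le\sqrt m\,\gamma_k\exp\Bigl(-\frac12\sum_i\gamma_i^{-2}\Bigr),
\end{equation}
where $i$ runs strictly between $j$ and $k$. Indeed, fix a unit vector $\xi$
and put $\xi_j=G(k,j)^*\xi$. For $j\le i\le k$ we have
$\xi_j=G(i,j)^*\xi_i$. Hence the sums $s_i=\sum_{j\le i}|\xi_j|^2$ satisfy
$s_i\le\gamma_i^2|\xi_i|^2$, and so $s_{i-1}\le(1-\gamma_i^{-2})s_i$. As
$s_k\le\gamma_k^2$, this proves (\ref{green}) for $j\le k$. For $j>k$, argue
in the same way with the sums $\sum_{j\ge i}|\xi_j|^2$, using that
$\xi_j=-G(i,j)^*\xi_i$ for $k<i<j$.

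Put $K'(\eta)=10\sqrt m\,K(\eta)$.

\begin{lemma}\label{lem6}
Let $p$ be periodic, $n_0\ge2$, $I=[a+n_0,b-n_0]$, and
$I'=[a+2n_0,b-2n_0]$. Assume that
\begin{equation}\label{tails}
\sum_{j\in I}\|G(k,j)\|\le\frac1N\quad(k=a,b),\qquad
\sum_{j\notin I}\|G(k,j)\|^2\le1\quad(k\in I').
\end{equation}
Then there is a test sequence on $[a,b]$ such that
$|v_k|\le\sum_j\|G(k,j)\|$ for all $k$, and $|v_k|\ge2K(\eta)$ for at least
one sixth of the indices $k\in I'$ with $\gamma_k>K'(\eta)$.
\end{lemma}

\begin{proof}
For $j\in I$, let $w_j$ have independent random coordinates $\pm m^{-1/2}$
in an orthonormal basis. Put $w_j=0$ for $j\notin I$, and let $v=Gw$. If
$k\in I'$ and $\gamma_k>K'(\eta)$, then
$$
\mathbb{E}|v_k|^2\ge(\gamma_k^2-2)/m\ge16K(\eta)^2,\qquad
\mathbb{E}|v_k|^4\le3\bigl(\mathbb{E}|v_k|^2\bigr)^2.
$$
By the Paley--Zygmund inequality, $|v_k|\ge2K(\eta)$ with probability at
least $3/16>1/6$. So some choice of signs gives the required number of
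indices. By (\ref{tails}), replacing $v_a$ and $v_b$ by zero yields a test
sequence.
\end{proof}

For a fixed periodic point, (\ref{tails}) holds for all $a,b$ once $n_0$ is
large. Take $a=0$ and a large multiple $b$ of the period, repeat the test
sequence periodically, and apply Lemma \ref{lem5}. Letting $b\to\infty$, we
find that on every periodic trajectory
\begin{equation}\label{tight}
\mbox{the set }\{k:\gamma_k>K'(\eta)\}\mbox{ has density at most }18\eta.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem3}]
It suffices to show that the $\gamma_k$ are bounded uniformly over all
periodic points: then (\ref{green}) gives uniform exponential estimates,
which pass to the closure. Suppose that they are not bounded. In this proof,
the constants $C$ do not depend on the periodic points considered.

{\em Step 1. Good moments.} Define successively
$$
\eta_1=\frac{\al}{1600},\qquad K_1=K'(\eta_1),\qquad\chi=\frac1{4K_1^2},
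$$
$$
\nu=\frac{\al\chi}4,\qquad\eta_2=\frac{\nu}{200\log\Gamma},\qquad
K_2=K'(\eta_2).
$$
Along a periodic trajectory, put
$$
\varphi_k=\eta_1^{-1}\mathbf{1}_{\{\gamma_k>K_1\}}
+\eta_2^{-1}\mathbf{1}_{\{\gamma_k>K_2\}}.
$$
By (\ref{tight}), the average of $\varphi$ over a period is at most $36$.
Call a moment {\em good} if the average of $\varphi$ over every finite
interval containing it is at most $100$. Since $100\eta_2<1$, we have
$\gamma_c\le K_2$ at a good moment $c$.

If an interval is a finite union of intervals with averages greater than
$100$, then its own average exceeds $50$, because one can pass to a subcover
of multiplicity at most two. Hence every periodic trajectory has good
moments, and the average of $\varphi$ over a nonempty gap $(a,b)$ between
consecutive good moments exceeds $50$. So, for $i=1$ or $i=2$,
\begin{equation}\label{many}
|\{k\in(a,b):\gamma_k>K_i\}|\ge25\eta_i(b-a-1).
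\end{equation}
By (\ref{slow}) and our assumption, there is a sequence of periodic
trajectories with gaps such that $b-a\to\infty$. Passing to a subsequence,
we assume that $i$ is fixed and that the pairs $(p_a,P_a)$ and $(p_b,P_b)$
converge; note that $\|P_a\|,\|P_b\|\le K_2$.

Let $c$ be good. At most $100\eta_2(|k-c|+1)$ of the indices from $c$ to $k$
have $\gamma>K_2$, so (\ref{slow}) gives $\gamma_k\le Ce^{\nu|k-c|/2}$.
At most $100\eta_1(|k-c|+|k-j|+1)$ of the indices between $j$ and $k$ have
$\gamma>K_1$. Substituting these bounds into (\ref{green}), we obtain
\begin{equation}\label{pesin}
\|G(k,j)\|\le Ce^{-\chi|k-j|+\nu|k-c|},\qquad k,j\in\Z.
\end{equation}

{\em Step 2. Closing up a long gap.} Take a small $\tau>0$, on which the
constants $C$ will not depend, and put $r=\tau^{1+\al}$. Call two pairs
$(z,P)$ and $(z',P')$ $r$-close if $\dist(z,z')<r$ and
$\|\pi P-P'\pi\|<r$, where $\pi$ is the parallel transport from $z$ to $z'$
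along the shortest geodesic. For such pairs with bounded projections, the
map
$$
W=P'\pi P+(\Id-P')\pi(\Id-P)
$$
satisfies $WP=P'W$ and $\|W-\pi\|\le Cr$.

Fix a member $p'$ of our sequence, with gap $(a',b')$, whose two end pairs
are $r$-close to the corresponding pairs of all later members. Fix a large
$l$ with $f^l(p'_{b'})=p'_{a'}$. Let $p$ be a much later member, with time
shifted so that its gap is $(0,b)$. Define a sequence of period $b+l$ by
$$
z_k=p_k\quad(0\le k<b),\qquad z_{b+k}=p'_{b'+k}\quad(0\le k<l).
$$
Each point $z_k$ keeps its projection. Call the moments congruent to $0$ or
$b$ {\em junctions}, and let $\rho_k$ be the distance from $k$ to the
nearest junction.

Put $B_k=Df(z_k)$ if $k+1$ is not a junction. Otherwise put $B_k=WDf(z_k)$,
where $W$ is associated with the pairs at $f(z_k)$ and $z_{k+1}$. The maps
$B_k$ intertwine the projections. Let $\tilde G$ be their Green function,
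defined in the same way as $G$.

Cut the product $\tilde G(k,j)$ at the junctions between $j$ and $k$. The
ends of both pieces are good moments. So, by (\ref{pesin}), a factor of
length $t$ that arrives at a junction has norm at most $Ce^{-\chi t}$, and
the factor that arrives at $k$ has norm at most $Ce^{-\chi t+\nu\rho_k}$.
For a complete piece, $Ce^{-\chi t}\le e^{-\chi t/2}$, since $b$ and $l$ are
large (the norms of $W^{\pm1}$ are included in $C$). Hence
\begin{equation}\label{glued}
\|\tilde G(k,j)\|\le Ce^{-\chi|k-j|/2+\nu\rho_k}.
\end{equation}

Consider the compact convex set of $(b+l)$-periodic sequences
$u_k\in T_{z_k}M$ with $|u_k|\le\tau e^{-\chi\rho_k/4}$. For such $u$, put
$$
\mathcal{N}(u)_{j+1}=\exp_{z_{j+1}}^{-1}\bigl(f(\exp_{z_j}u_j)\bigr)-B_ju_j.
$$
This vector is $O(|u_j|^{1+\al})$, with an additional term $O(r)$ if $j+1$
is a junction. Thus
$|\mathcal{N}(u)_j|\le C\tau^{1+\al}e^{-(1+\al)\chi\rho_j/4}$. Since
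$\rho_j\ge\rho_k-|k-j|$ and $(1+\al)\chi/4\le3\chi/8$, estimate
(\ref{glued}) gives
$$
|(\tilde G\mathcal{N}(u))_k|\le
C\tau^{1+\al}e^{\nu\rho_k-(1+\al)\chi\rho_k/4}
=C\tau^{1+\al}e^{-\chi\rho_k/4}.
$$
For small $\tau$, the continuous map $u\mapsto\tilde G\mathcal{N}(u)$ sends
our set into itself, and it has a fixed point by the Brouwer theorem. The
points $q_k=\exp_{z_k}(u_k)$ then form a periodic trajectory of $f$, and
\begin{equation}\label{close}
\dist(q_k,z_k)\le\tau e^{-\chi\rho_k/4}.
\end{equation}

{\em Step 3. The contradiction.} Use (\ref{pesin}) for $p$ with $c=0$ and
$c=b$. It shows that (\ref{tails}) holds on $[0,b]$ with $n_0$ independent
of $p$: for the second sum, note that $|k-j|\ge\rho_k/2\ge n_0$ and
$\nu\le\chi/8$. Lemma \ref{lem6} and (\ref{many}) give a test sequence on
$[0,b]$ such that $|v_k|\le Ce^{\nu\rho_k}$, and $|v_k|\ge2K(\eta_i)$ for at
least $(25\eta_i(b-1)-4n_0)/6$ indices.

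Move $v_k$ to $q_k$ by parallel transport, and extend the sequence by zero
to $[0,b+l]$. By (\ref{close}) and the H\"older continuity of $Df$, each
$|(Tv)_{k+1}|$ increases by at most
$C\tau^\al e^{-\al\chi\rho_k/4}e^{\nu\rho_k}=C\tau^\al$. So, for small
$\tau$, one half of this sequence is a test sequence along $\{q_k\}$.
Repeating it periodically, we get from Lemma \ref{lem5} that
$$
\frac{25\eta_i(b-1)-4n_0}{6(b+l)}\le3\eta_i.
$$
Here $l$ and $n_0$ are fixed and $b$ is arbitrarily large, which is
impossible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem4}]
Let $\Lambda_i$ be the sets from Proposition \ref{prop4}. We claim that if
$\Sh_\infty(d,\LL d,\eta)$ holds and $\LL d$ is small, then
\begin{itemize}
\item[$(*)$] for every periodic $d$-pseudotrajectory there is $i$ such that
the proportion of its points farther than $2\LL d$ from $\Lambda_i$ is at
most $\eta$.
\end{itemize}
Indeed, let $n$ be the period and $y$ a shadowing point. All invariant
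measures are supported in $\Lambda$, so the blocks $[jn,(j+1)n)$ on which
$y_k$ stays within $\LL d$ of $\Lambda$ have density one. One of these
blocks has at most $\eta n$ exceptional indices. On it, $y_k$ stays near a
single set $\Lambda_i$, which proves $(*)$.

A chain recurrence class cannot contain two of the sets $\Lambda_i$.
Otherwise, for every $d$ some periodic $d$-pseudotrajectory would spend more
than a third of its period in each of them, contrary to $(*)$ with
$\eta=1/3$.

Suppose that $z\notin\Lambda$ is chain recurrent, and let $\mathcal{C}$ be
its class. It supports an invariant measure, so it contains exactly one of
our sets, say $\Lambda_1$, and is disjoint from the others. Fix a small
closed neighborhood $U$ of $\Lambda_1$ with $z\notin U$. There are $C$ and
$\lam<1$ with two standard properties:
\begin{itemize}
\item[(i)] if $y_k\in U$ for $|k|\le s$, then
$\dist(y,\Lambda_1)\le C\lam^s$;
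\item[(ii)] for small $d$, any two points of $\Lambda_1$ are joined by a
$d$-pseudotrajectory in $\Lambda_1$ with at most $C\log(1/d)$ points.
\end{itemize}
Both follow from shadowing within $\Lambda_1$, together with the fact that
two trajectories which stay close to each other and to $\Lambda_1$ for
$|k|\le s$ are $C\lam^s$-close at $k=0$. For (i), shadow the points of
$\Lambda_1$ nearest to the $y_k$. For (ii), shadow the trajectory segments
of radius $s$ around the two points, joined by a pseudotrajectory of bounded
length and fixed small error.

Given $d$, choose $s=O(\log(1/d))$ with $C\lam^s<d/(2N)$. By (i) and
compactness, there is $\delta<d/2$ such that the midpoint of any
$\delta$-pseudotrajectory of $2s+1$ points in $U$ lies within $d/(2N)$ of
$\Lambda_1$. The class $\mathcal{C}$ is internally chain transitive, so it
contains a $\delta$-pseudotrajectory going from $\Lambda_1$ through $z$ back
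to $\Lambda_1$. Keep its part between the last point before $z$ and the
first point after $z$ that lie within $d/(2N)$ of $\Lambda_1$. Replace these
two points by nearest points of $\Lambda_1$, and close the sequence up
using (ii).

We obtain a periodic $d$-pseudotrajectory in $\mathcal{C}$. Its consecutive
visits to $M\setminus U$ are at most $C_1\log(1/d)$ steps apart, where $C_1$
does not depend on $d$. By (\ref{spread}), at each such visit and during the
next $\log(1/d)/(2\log N)$ steps, its distance from $\Lambda_1$ is at least
$c\sqrt d-2d$, where $c>0$ depends only on $U$. Hence the proportion of its
points at such a distance is at least
$\eta_*=\min\bigl(1,1/(2C_1\log N)\bigr)$.

Now take $\eta<\eta_*$, $\LL=\LL(\eta)$, and then a small $d$ for which
$\Sh_\infty(d,\LL d,\eta)$ holds. Property $(*)$ fails for $i=1$ since
$c\sqrt d-2d>2\LL d$. It fails for $i\ne1$ since $\mathcal{C}$ is at a
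positive distance from $\Lambda_i$. This contradiction completes the proof
of Lemma \ref{lem4} and of Theorem \ref{thm2}.
\end{proof}

\section{Examples}

\begin{proof}[Proof of Theorem \ref{thm3}]
(a) Let $g$ be a smooth Morse--Smale diffeomorphism of $S^2$ with a
heteroclinic point $z$ of two saddles. Since $z$ is not chain recurrent, it
has an open neighborhood $U$ that no $d$-pseudotrajectory of $g$ with small
$d$ visits twice. Let $\psi$ be a smooth diffeomorphism with compact support
in $U$ that fixes $z$ and takes the unstable direction at $z$ to the stable
one. Then $z$ is a nontransverse heteroclinic point of $f=g\circ\psi$, so
$f$ is not structurally stable.

A $d$-pseudotrajectory of $f$ visits $U$ at most once. Indeed, consecutive
visits $x_i,x_j$ would give a $d$-pseudotrajectory
$\psi(x_i),x_{i+1},\dots,x_j$ of $g$ from $U$ to $U$. Cutting just after the
visit, we get at most two $d$-pseudotrajectories of $g$. Each is
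$\LL d$-shadowed by a segment of a trajectory of $g$. For small $d$, this
segment avoids the support of $\psi$, except possibly at its last point, and
so it is a segment of a trajectory of $f$. One of the parts contains at
least half of all points.

(b) We adapt the example of \cite{Tikh}. Let $f$ preserve orientation and
have exactly two fixed points: a hyperbolic repeller, and an attractor near
which $f(x)=x-x|x|^\al$. Given a finite $d$-pseudotrajectory, let $y_k=x_k$
at the last moment when $x_k$ is in a fixed small neighborhood of the
repeller (or at $k=0$ if there is no such moment). The errors
$e_k=\dist(x_k,y_k)$ are $O(d)$ before this moment and during the bounded
time needed to reach a small neighborhood of the attractor. From then on,
$e_{k+1}\le e_k-e_k^{1+\al}/2+d$. Hence $e_k=O(d^{1/(1+\al)})$ for all $k$.

(c) The polynomial $t^4-t^3-t^2-t+1$ is irreducible, with roots $\lam>1$,
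$1/\lam$, and two nonreal roots of modulus one. Let $f$ be given by its
companion matrix, for which $e=(1,\lam,\lam^2,\lam^3)$ spans the unstable
line $E^u$. Positive powers of the matrix are bounded on the complementary
invariant subspace $E^{cs}$. We use a quantitative form of Marcus's weak
specification argument \cite{Marcus}.

For $k\in\Z^4\setminus\{0\}$, the number $\langle k,e\rangle$ is a nonzero
algebraic integer whose conjugates are $O(|k|)$. Hence
$|\langle k,e\rangle|\ge c|k|^{-3}$ with $c>0$. Any ball of radius $d$
supports a smooth function of integral one with Fourier coefficients
$O((1+d|k|)^{-8})$. Its average over an unstable segment of length $R$
differs from one by at most
$$
\frac CR\sum_k|k|^3(1+d|k|)^{-8}\le\frac{C}{Rd^{7}}.
$$
So an unstable segment of length $Cd^{-7}$ meets every ball of radius $d$.
Therefore there is an integer $s\ge1$, $s=O(\log(1/d))$, with the following
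property: for all $z,z'\in\mathbb{T}^4$ one can find $u\in E^u$ and
$u'\in E^{cs}$ such that
\begin{equation}\label{reset}
f^s(z+u)=z'+u',\qquad |u|\le d,\qquad |u'|\le Cd.
\end{equation}

Let $\{x_k,\,k\ge0\}$ be a $d$-pseudotrajectory (a finite one can be
extended). Put $l=\lceil s/\eta\rceil$, and consider the blocks
$[j(l+s),j(l+s)+l]$, $j\ge0$. On each block, $\{x_k\}$ is $Cld$-close to a
segment of an exact trajectory: sum the errors forward in $E^{cs}$ and
backward in $E^u$.

Start with the trajectory of the first segment. Successively, at the end of
each block, shift the current trajectory by the vector $u$ from
(\ref{reset}), where $z'$ is the first point of the next segment. The
shifted trajectory is $Cd$-close to that segment on the whole next block.
The shift moves the point $t$ steps earlier by at most $d\lam^{-t}$. Hence
these trajectories converge to one that is $Cld$-close to $\{x_k\}$ on all
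blocks. In every interval $[0,n)$, the proportion of indices outside the
blocks is at most $s/l\le\eta$. Since $ld=O(\eta^{-1}d\log(1/d))$, statement
(c) follows.
\end{proof}

\end{document}
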